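\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\Sphere{{\mathbb S}}
\def\mcS{{\mathcal S}}
\def\mcC{{\mathcal C}}
\def\mcL{{\mathcal L}}
\def\dist{{\rm dist}}

\newtheorem{theorem}{\sc Theorem\rm}[section]
\newtheorem{lemma}[theorem]{\sc Lemma\rm}
\newtheorem{proposition}[theorem]{\sc Proposition\rm}
\newtheorem{remark}[theorem]{\sc Remark\rm}

\def\bproof{\noindent{\bf Proof.\;}}
\def\eproof{\hfill$\square$\medskip}

\begin{document}

\title{On the radiation rate of timelike maximal cylinders in four dimensional Minkowski spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct closed relativistic strings in $\RR^{1+3}$ which remain smooth and embedded for all time and whose gravitational radiation rate is arbitrarily small. This disproves two conjectures of Casper and Allen.
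\end{abstract}

\section{Introduction}

A loop of cosmic string sweeps out a timelike maximal cylinder in the Minkowski spacetime $\RR^{1+3}$, possibly with singularities. In the frame where its total momentum vanishes, the loop moves periodically. According to linearized gravity it emits waves with average power
\[
P = \Gamma\,G\,\mu^2,
\]
where $G$ is Newton's constant and $\mu$ is the tension. The radiation rate $\Gamma$, given by formula \eqref{Gamma} below, is a dilation invariant functional of the cylinder. It determines the time scale $L/(\Gamma G\mu)$ on which a loop of energy $\mu L$ decays.

The first values of $\Gamma$ were computed by Vachaspati and Vilenkin \cite{VV}, Burden \cite{Burden}, and Garfinkle and Vachaspati \cite{GV}. Loops produced in simulations typically have $\Gamma \approx 50$ (see \cite{CA,BO}). Allen, Casper and Ottewill \cite{ACO} minimized $\Gamma$ over the loops generated by a segment and a curve in the orthogonal plane. The minimum in that class is approximately $39.003$. The evaporation of the minimizer was later studied by Anderson \cite{Anderson}.

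In 1995, Casper and Allen \cite{CA} computed $\Gamma$ for more than eleven thousand loops without self-intersections and found no value below $40$. They conjectured that $\Gamma$ has a positive lower bound. They further conjectured that the best bound is the value $39.003$ found in \cite{ACO}. To our knowledge both conjectures have remained open, and no loop with a smaller rate has been reported. We show that both are false, even for smooth loops which never intersect themselves.

\begin{theorem}\label{Main1}
Let $\mcC$ be a smooth closed curve in $\RR^3$ and let $\epsilon > 0$. There is a smooth embedded timelike maximal cylinder $\mcS \subset \RR^{1+3}$, defined for all time and with zero total momentum, such that
\[
\Gamma(\mcS) < \epsilon
\]
and every time slice of $\mcS$ is within Hausdorff distance $\epsilon$ of $\mcC$.
\end{theorem}

Our starting point is the work of Nguyen and Tian \cite{NT} on singularities of maximal cylinders. A closed string is the average of a left moving and a right moving closed curve. It is singular exactly when the tangent images of these two curves meet (see also \cite{KT}). Nguyen and Tian proved that in the plane they always meet: disjoint arcs of a circle are separated by a line, whereas the two tangent maps have the same mean. On the sphere, disjoint curves need not be separated by a plane, and so regular cylinders exist in $\RR^{1+3}$ (see \cite{GV,NT,JNO}).

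We use this disjointness to control the radiation. The amplitude emitted at a given frequency and in a given direction is a product of two factors, one for each moving curve. At high frequency each factor concentrates on the corresponding tangent image (compare \cite{DV}), so the product is very small when the images are disjoint. The low frequencies can be removed by running through the two curves a large, coprime number of times. Multiple traversal already appears in Burden's examples \cite{Burden}, but there the tangent images are great circles and hence intersect. Together, the two devices give exponential decay.

\begin{theorem}\label{Main2}
There are constants $C, c > 0$ with the following property. For each $N \geq 1$ there is a real analytic immersed timelike maximal cylinder with zero total momentum, whose moving curves have length $2\pi$ and curvature at most $CN$, such that $\Gamma \leq C e^{-cN}$.
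\end{theorem}

Theorem \ref{Main2} gives no control of self-intersections, at which a physical loop would break up. Removing them is the main step in Theorem \ref{Main1}. We make one moving curve very small and pull the laps of the other apart into a braid. The strands must then be many wavelengths apart, which could destroy the cancellation between them. However, the radiation of each strand is confined to a narrow cone around its tangent. A displacement which is normal to the strand and oscillates rapidly hardly changes the phase inside this cone. The underlying cancellation is the classical one for equally spaced charges on a ring \cite{Thomson}.

Our results concern the functional $\Gamma$ of \cite{CA}. They say nothing about typical loops in a string network, nor about the effect of back-reaction on the examples. By the theorem of Nguyen and Tian the method cannot apply to planar loops, and we do not know whether $\Gamma$ has a positive lower bound in that class. An explicit pair of curves with disjoint tangent images is given in the appendix.

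\section{Radiation from timelike maximal cylinders}

In this section we fix the notation and prove Theorem \ref{Main2}.

\subsection{The equations}

A \emph{loop of length $L$} is a pair of smooth $L$-periodic curves $a, b: \RR \rightarrow \RR^3$ with $|a'| = |b'| = 1$. It defines the string
\begin{equation}
\gamma(t,s) = \frac{1}{2}\big(a(t+s) + b(t-s)\big), \qquad t \in \RR,\ s \in \RR/L\ZZ.
\label{String}
\end{equation}
One has
\[
\gamma_{,tt} = \gamma_{,ss}, \qquad \gamma_{,t}\cdot\gamma_{,s} = 0, \qquad |\gamma_{,t}|^2 + |\gamma_{,s}|^2 = 1,
\]
and the total momentum $\mu\int_0^L \gamma_{,t}\,ds$ is zero. The map $(t,s) \mapsto (t,\gamma(t,s))$ induces the metric $|\gamma_{,s}|^2(-dt^2 + ds^2)$, and $2\gamma_{,s} = a'(t+s) - b'(t-s)$. This map is therefore a timelike immersion with vanishing mean curvature whenever
\begin{equation}
a'(\RR) \cap b'(\RR) = \emptyset.
\label{Disjoint}
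\end{equation}

For $k \in \Sphere^2$, let $x^\perp$ denote the component of a vector $x$ orthogonal to $k$. If $f$ is a unit speed curve with a specified period $L$, put
\[
E_n[f](k) = \frac{1}{L}\int_0^L f'(u)^\perp \exp\Big(\frac{2\pi i n}{L}\big(u - k\cdot f(u)\big)\Big)\,du.
\]
Clearly $|E_n[f]| \leq 1$. Let $I_n = E_n[a]$ and $J_n = E_n[b]$, and let superscripts denote components in an orthonormal basis of $k^\perp$. The radiation rate of the loop is (see \cite{Burden} or \cite[Chapter 7]{VS})
\begin{equation}
\Gamma = 8\pi \sum_{n \geq 1} n^2 \int_{\Sphere^2} \Big(|I_n^1 J_n^1 - I_n^2 J_n^2|^2 + |I_n^1 J_n^2 + I_n^2 J_n^1|^2\Big)\,dk.
\label{Gamma}
\end{equation}
The reader may take \eqref{Gamma} as the definition. It is unchanged when the loop is dilated. We only use the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}
\Gamma \leq 16\pi \sum_{n \geq 1} n^2 \int_{\Sphere^2} |I_n|^2\,|J_n|^2\,dk.
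\label{GammaBound}
\end{equation}

\subsection{Curves with disjoint tangent images}

A pair $(\alpha,\beta)$ of smooth $2\pi$-periodic unit speed curves in $\RR^3$ is called \emph{admissible} if both curves have nowhere vanishing curvature, $\beta$ is an embedding of $\RR/2\pi\ZZ$, and
\[
d_0 := \dist\big(\alpha'(\RR),\beta'(\RR)\big) > 0.
\]
By Lemma \ref{Pairs}, real analytic admissible pairs exist. Given an admissible pair, we split the sphere into
\[
\Omega_1 = \big\{k: \dist(k,\beta'(\RR)) \leq d_0/2\big\} \quad\text{and}\quad \Omega_2 = \Sphere^2 \setminus \Omega_1.
\]
The coefficients $E_j[\alpha]$ and $E_j[\beta]$ are always taken with the period $2\pi$.

\begin{lemma}\label{Decay}
For every $m \geq 0$ there is a constant $C_m$ such that, for all $j \geq 1$,
\[
|E_j[\alpha]| \leq C_m\,j^{-m} \text{ on } \Omega_1, \qquad |E_j[\beta]| \leq C_m\,j^{-m} \text{ on } \Omega_2.
\]
If $\alpha$ and $\beta$ are real analytic, the right hand sides can be replaced by $Ce^{-cj}$.
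\end{lemma}

\bproof Let $k \in \Omega_1$ and $\phi(u) = u - k\cdot\alpha(u)$. Then
\[
\phi' = \frac{1}{2}|k - \alpha'|^2 \geq \frac{d_0^2}{8}.
\]
The integrand of $E_j[\alpha]$ is periodic, so $m$ integrations by parts give the first bound. If $\alpha$ is analytic, then for a small fixed $\eta > 0$ we have ${\rm Im}\,\phi(u + i\eta) \geq \eta\,d_0^2/16$, uniformly in $u \in \RR$ and $k \in \Omega_1$. Moving the path of integration to ${\rm Im}\,u = \eta$ gives the exponential bound. The same argument applies to $\beta$ on $\Omega_2$.
\eproof

\begin{lemma}\label{Laps}
Let $M$ be a positive integer and let $a(u) = \frac{L}{2\pi M}\,\alpha\big(\frac{2\pi M}{L}u\big)$, regarded as a curve of period $L$. Then $E_n[a] = 0$ unless $M$ divides $n$, and $E_{jM}[a] = E_j[\alpha]$.
\end{lemma}

\bproof After a change of variable,
\begin{align*}
E_n[a] &= \frac{1}{2\pi M}\int_0^{2\pi M} \alpha'(x)^\perp\, e^{i\frac{n}{M}(x - k\cdot\alpha(x))}\,dx\\
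&= \Big(\frac{1}{M}\sum_{l=0}^{M-1} e^{2\pi i n l/M}\Big)\,\frac{1}{2\pi}\int_0^{2\pi} \alpha'(x)^\perp\, e^{i\frac{n}{M}(x - k\cdot\alpha(x))}\,dx.
\end{align*}
The first factor equals $1$ if $M$ divides $n$ and vanishes otherwise.
\eproof

\subsection{Immersed cylinders}

We can already prove Theorem \ref{Main2}. Take a real analytic admissible pair, let $L = 2\pi$, and put
\[
a(u) = \frac{\alpha((N+1)u)}{N+1}, \qquad b(u) = \frac{\beta(Nu)}{N}.
\]
These curves satisfy \eqref{Disjoint} and have curvature at most $CN$. By Lemma \ref{Laps}, only the integers $n = jN(N+1)$ contribute to \eqref{GammaBound}. For these, $I_n = E_{jN}[\alpha]$ and $J_n = E_{j(N+1)}[\beta]$. In each direction one of the two factors is exponentially small by Lemma \ref{Decay}, and the other is at most $1$. Hence
\[
\Gamma \leq C\sum_{j \geq 1} j^2 N^4 e^{-2cjN} \leq C e^{-cN},
\]
which proves the theorem.

\section{Embedded cylinders with small radiation rate}

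Theorem \ref{Main1} will follow from the next proposition.

\begin{proposition}\label{Embedded}
Let $(\alpha,\beta)$ be an admissible pair. For every sufficiently large integer $N$ there is a loop of length $2\pi N$ which generates a smooth embedded timelike maximal cylinder and has $\Gamma \leq C/N$. All its time slices are within Hausdorff distance $C/N$ of the curve $\frac{1}{2}\beta$.
\end{proposition}

In this section, $C$, $C_m$ and $c$ denote positive constants which do not depend on $N$, on the direction $k$, or on the index $j$ of a harmonic.

\subsection{The construction}

Set
\[
h = N^{43}, \qquad \rho = N^2 h^{-3}, \qquad M = Nh^3 + 1, \qquad \lambda = \frac{M}{N} = h^3 + \frac{1}{N}, \qquad L = 2\pi N.
\]
We have made no attempt to optimize the exponents. The first moving curve is
\begin{equation}
a(u) = \lambda^{-1}\alpha(\lambda u).
\label{Defa}
\end{equation}
It runs $M$ times through a small copy of $\alpha$ as $u$ ranges over $[0,L]$.

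The second moving curve is a braid with $N$ strands around $\beta$. Fix a smooth $2\pi$-periodic orthonormal frame $e_1, e_2$ of the normal bundle of $\beta$. Let $z_0$ be the first positive zero of the Bessel function of order zero, and let $\zeta(x) = e^{iz_0\sin x}$. Then $|\zeta| = 1$ and $\int_0^{2\pi}\zeta = 0$. Define
\[
w(v) = e^{iv/N}\zeta(hv), \qquad d(v) = \rho\,\big({\rm Re}\,w(v)\,e_1(v) + {\rm Im}\,w(v)\,e_2(v)\big).
\]
Both functions are $L$-periodic, and
\begin{equation}
w(v + 2\pi) = e^{2\pi i/N}w(v), \qquad d\cdot\beta' = 0, \qquad |d^{(m)}| \leq C_m\,\rho\,h^m.
\label{Propd}
\end{equation}
Let $\kappa L$ be the length of $\beta + d$ over $[0,L]$, and put
\[
B = \kappa^{-1}(\beta + d), \qquad \tau(v) = \int_0^v |B'|.
\]
The closed curve $B$ has length $L$. We let $b$ be its arclength parametrization, so that $b(\tau(v)) = B(v)$. Write
\[
B = \beta + p, \qquad \tau(v) = v + r(v).
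\]
The functions $p$ and $r$ are $L$-periodic. The point of the next lemma is that the change of phase $r - k\cdot p$ is much smaller than the displacement $\rho$ when $k$ is close to $\beta'(v)$.

\begin{lemma}\label{Phase}
For $k \in \Sphere^2$, let
\[
\psi(v) = r(v) - k\cdot p(v), \qquad W(v) = 1 + h\,|k - \beta'(v)|.
\]
Then, for all $m \geq 0$,
\begin{equation}
|p^{(m)}| \leq C_m\,N^2 h^{m-3}, \qquad |\psi^{(m)}| \leq C_m\,N^5 h^{m-4}\,W.
\label{PhaseEst}
\end{equation}
\end{lemma}

\bproof Differentiating $d\cdot\beta' = 0$ gives $d'\cdot\beta' = -d\cdot\beta''$, and so
\[
|\beta' + d'|^2 = 1 - 2\,\beta''\cdot d + |d'|^2.
\]
Write $|\beta' + d'| = 1 + y$. Since $\rho h^2 = N^2/h \leq 1$, it follows from \eqref{Propd} that
\begin{equation}
|y^{(m)}| \leq C_m\,\rho\,h^m, \qquad |y + \beta''\cdot d| \leq C\rho^2h^2 = CN^2\rho/h.
\label{yEst}
\end{equation}
Now $\beta''\cdot d = \rho\,{\rm Re}\big(z(v)e^{iv/N}\zeta(hv)\big)$, where $z = \beta''\cdot e_1 - i\,\beta''\cdot e_2$. The function $\zeta$ has a periodic primitive, so one integration by parts gives
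\[
\Big|\int_0^v \beta''\cdot d\,\Big| \leq CN\rho/h \quad\text{for } 0 \leq v \leq L.
\]
By \eqref{yEst}, the function $Y(v) = \int_0^v y$ therefore satisfies $|Y| \leq CN^3\rho/h$ on $[0,L]$. We have $\kappa = 1 + Y(L)/L$ and $r = \kappa^{-1}\big(Y - (\kappa - 1)v\big)$. Hence
\begin{equation}
|\kappa - 1| \leq CN^2\rho/h, \qquad |r^{(m)}| \leq C_m\,N^3\rho\,h^{m-1} \quad\text{for } m \geq 0.
\label{rEst}
\end{equation}
As $p = \kappa^{-1}d + (\kappa^{-1} - 1)\beta$, the first estimate in \eqref{PhaseEst} follows.

For the second, the definition of $W$ gives
\begin{equation}
|(k - \beta')^{(m)}| \leq C_m\,h^{m-1}\,W \quad\text{for } m \geq 0.
\label{AngleEst}
\end{equation}
Since $k\cdot d = (k - \beta')\cdot d$, the Leibniz rule gives $|(k\cdot d)^{(m)}| \leq C_m\,\rho\,h^{m-1}W$. Together with \eqref{rEst}, this yields $|\psi^{(m)}| \leq C_m N^3\rho\,h^{m-1}W$, as claimed.
\eproof

In particular, $p \rightarrow 0$ in $C^2$ as $N \rightarrow \infty$. For large $N$, it follows that $1/2 \leq \tau' \leq 2$, that $b$ has curvature at most $C$, and that $b'(\RR)$ lies within $d_0/2$ of $\beta'(\RR)$. Since $a'(\RR) = \alpha'(\RR)$, condition \eqref{Disjoint} holds, and $(a,b)$ generates a smooth immersed timelike maximal cylinder. By \eqref{String}, its time slices are within Hausdorff distance $C\rho$ of $\frac{1}{2}\beta$.

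\subsection{Absence of self-intersections}

By \eqref{String}, $\gamma(t,s+\delta) = \gamma(t,s)$ if and only if
\[
a(t+s+\delta) - a(t+s) = b(t-s) - b(t-s-\delta).
\]
The following lemma excludes this for $0 < \delta \leq L/2$. The immersion is then injective and proper, so the cylinder is embedded.

\begin{lemma}\label{Chords}
If $N$ is large, then for all $u, \tilde u \in \RR$ and $0 < \delta \leq L/2$,
\[
|a(u+\delta) - a(u)| < |b(\tilde u+\delta) - b(\tilde u)|.
\]
\end{lemma}

\bproof Every unit speed curve $f$ satisfies
\begin{equation}
|f(u+\delta) - f(u)|^2 = \delta^2 - \frac{1}{2}\int_u^{u+\delta}\!\!\int_u^{u+\delta} |f'(x) - f'(x')|^2\,dx\,dx'.
\label{ChordId}
\end{equation}
The curvature of $\alpha$ does not vanish. Thus \eqref{ChordId} gives
\[
|\alpha(u+\delta) - \alpha(u)| \leq \delta\,\big(1 - c\min(\delta,1)^2\big)
\]
for small $\delta$. After decreasing $c$, this holds for all $\delta > 0$, by compactness and the boundedness of $\alpha$. We rescale this inequality, and we apply \eqref{ChordId} to $b$, whose curvature is bounded. This gives
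\begin{align*}
|a(u+\delta) - a(u)| &\leq \delta\,\big(1 - c\min(\lambda\delta,1)^2\big),\\
|b(\tilde u+\delta) - b(\tilde u)| &\geq \delta\,(1 - C\delta^2).
\end{align*}
Fix $\delta_0 > 0$ with $C\delta_0^2 < c$. As soon as $c\lambda^2 > C$, the lemma follows for $\delta \leq \delta_0$.

Now let $\delta_0 \leq \delta \leq L/2$. Write $b(\tilde u) = B(v)$ and $b(\tilde u + \delta) = B(v')$, where
\[
v' - v = 2\pi l + x, \qquad l \in \ZZ, \quad |x| \leq \pi.
\]
Note that $\dist(v' - v, L\ZZ) \geq \delta_0/2$. Since $\beta$ is embedded, the frame $e_1, e_2$ gives bi-Lipschitz coordinates on a fixed tubular neighborhood of $\beta$. Therefore
\[
|B(v') - B(v)| \geq c\,\big(|x| + \rho\,|w(v') - w(v)|\big).
\]
If $N$ divides $l$, then $|x| \geq \delta_0/2$. Otherwise, by \eqref{Propd},
\[
|w(v') - w(v)| \geq |e^{2\pi i l/N} - 1| - |w(v+x) - w(v)| \geq \frac{4}{N} - Ch|x|.
\]
Since $\rho h \rightarrow 0$, in both cases we obtain, for large $N$,
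\[
|B(v') - B(v)| \geq c\,\rho/N = cNh^{-3}.
\]
Every chord of $a$ has length at most $\pi/\lambda \leq \pi h^{-3}$. This completes the proof.
\eproof

\subsection{Cancellation between the strands}

By \eqref{Defa} and Lemma \ref{Laps}, only the harmonics $n = jM$ contribute to $\Gamma$, and $I_{jM} = E_j[\alpha]$. To estimate $J_{jM}$, put
\[
\Lambda = j\lambda, \qquad \phi(v) = v - k\cdot\beta(v).
\]
Then $jh^3 \leq \Lambda \leq 2jh^3$, and the substitution $u = \tau(v)$ gives
\begin{equation}
J_{jM}(k) = \frac{1}{L}\int_0^L B'(v)^\perp\, e^{i\Lambda(\phi + \psi)}\,dv.
\label{JFormula}
\end{equation}
As $\Lambda L = 2\pi jM$, the function $e^{i\Lambda\phi}$ is $L$-periodic. Hence no boundary terms arise in the integrations by parts below.

\begin{lemma}\label{Far}
For all $j \geq 1$ and $k \in \Omega_2$, one has $|J_{jM}(k)| \leq Cj^{-2}h^{-4}$.
\end{lemma}

\bproof On $\Omega_2$ we have $\phi' = \frac{1}{2}|k - \beta'|^2 \geq d_0^2/8$. Since $W \leq 3h$, \eqref{PhaseEst} gives $|\psi'| \leq CN^5h^{-2}$. Thus $(\phi + \psi)' \geq d_0^2/16$ for large $N$. Also by \eqref{PhaseEst}, the $m$-th derivatives of $B'$ and of $(\phi + \psi)'$ are bounded by $C_mh^m$. Two integrations by parts in \eqref{JFormula} now give $|J_{jM}| \leq C(h/\Lambda)^2$.
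\eproof

The next lemma is the main estimate. For a single strand, the natural size of the integral below is $h^{-5}$, and we need it to be $o(N^{-2}h^{-6})$.

\begin{lemma}\label{Near}
If $N$ does not divide $j$, then
\[
\int_{\Sphere^2} |J_{jM}|^2\,dk \leq C\,j^{14}\,N^{40}\,h^{-7}.
\]
\end{lemma}

\bproof Under the shift $v \mapsto v + 2\pi$, the function $(\beta')^\perp e^{i\Lambda\phi}$ is multiplied by $e^{2\pi i\Lambda} = e^{2\pi ij/N}$. This is an $N$-th root of unity different from $1$, so the integral of the function over $[0,L]$ vanishes. Subtracting it from \eqref{JFormula}, we obtain
\begin{equation}
J_{jM} = \frac{1}{L}\int_0^L g\,e^{i\Lambda\phi}\,dv, \qquad g = (p')^\perp e^{i\Lambda\psi} + (\beta')^\perp\big(e^{i\Lambda\psi} - 1\big).
\label{Subtracted}
\end{equation}

We first estimate $g$. Let $R = jN^5$. By \eqref{PhaseEst} and $W \leq 3h$,
\[
|\Lambda\psi^{(m)}| \leq C_m R\,h^{m-1}W \leq 3\,C_m R\,h^m.
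\]
Differentiate $e^{i\Lambda\psi}$ by the chain rule. In each resulting product, use the first bound for one factor and the second bound for the others. Since also $|e^{i\Lambda\psi} - 1| \leq |\Lambda\psi|$, we find, for $0 \leq m \leq 3$,
\[
\big|(e^{i\Lambda\psi} - 1)^{(m)}\big| \leq CR^3h^{m-1}W, \qquad \big|(e^{i\Lambda\psi})^{(m)}\big| \leq CR^3h^m.
\]
The function $(\beta')^\perp = (\beta' - k)^\perp$ obeys the bound \eqref{AngleEst}, and $|p^{(m+1)}| \leq CN^2h^{m-2}$ by \eqref{PhaseEst}. Hence
\begin{equation}
|g^{(m)}| \leq CR^4h^{m-2}\,W^2 \quad\text{for } 0 \leq m \leq 3.
\label{gEst}
\end{equation}

We next integrate by parts. Let
\[
Q = h + i\Lambda\phi', \qquad \mcL f = (h - \partial_v)(f/Q).
\]
Since $(h + \partial_v)e^{i\Lambda\phi} = Q\,e^{i\Lambda\phi}$, we may replace $g$ in \eqref{Subtracted} by $\mcL g$, and hence by $\mcL^3 g$. We have $\phi' = \frac{1}{2}|k - \beta'|^2$ and $\phi'' = -(k - \beta')\cdot\beta''$, and the higher derivatives of $\phi$ are bounded. It follows that
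\[
|Q| \geq c\,h\,W^2, \qquad |Q'| \leq Cj\,h^2\,W, \qquad |Q^{(m)}| \leq C_m\,j\,h^3 \quad\text{for } m \geq 2.
\]
Thus $|Q^{(m)}| \leq C_m\,j\,h^m|Q|$ for all $m \geq 1$, and so
\[
|(1/Q)^{(m)}| \leq C_m\,(jh)^m\,h^{-1}\,W^{-2} \quad\text{for } m \geq 0.
\]
Consequently, if $|f^{(m)}| \leq K(jh)^m W^q$ for $0 \leq m \leq m_0$, then
\[
|(\mcL f)^{(m)}| \leq CjK\,(jh)^m\,W^{q-2} \quad\text{for } 0 \leq m \leq m_0 - 1.
\]
Applying this three times, starting from \eqref{gEst}, we get $|\mcL^3 g| \leq Cj^3R^4h^{-2}W^{-4}$. Since $W$ is $2\pi$-periodic, this gives
\begin{equation}
|J_{jM}(k)| \leq Cj^7N^{20}h^{-2}F(k), \qquad F(k) := \int_0^{2\pi}\frac{dv}{\big(1 + h\,|k - \beta'(v)|\big)^4}.
\label{JPointwise}
\end{equation}

It remains to estimate $F$. As $\beta'' \neq 0$, we can cover $[0,2\pi]$ by finitely many closed intervals on each of which $|\beta'(v) - \beta'(v')| \geq c\,|v - v'|$. Let $v_k$ minimize $|k - \beta'|$ on such an interval. On that interval,
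\[
|k - \beta'(v)| \geq \frac{1}{2}|\beta'(v) - \beta'(v_k)| \geq \frac{c}{2}\,|v - v_k|.
\]
Hence $\sup F \leq C/h$. Integrating first in $k$, with $\theta = |k - \beta'(v)|$, we also have
\[
\int_{\Sphere^2} F\,dk = 4\pi^2\int_0^2 \frac{\theta\,d\theta}{(1 + h\theta)^4} \leq \frac{C}{h^2}.
\]
Therefore $\int_{\Sphere^2} F^2\,dk \leq Ch^{-3}$, and the lemma follows from \eqref{JPointwise}.
\eproof

\subsection{The total radiation}

We now finish the proof of Proposition \ref{Embedded}. Since $M \leq 2Nh^3$, inequality \eqref{GammaBound} gives
\[
\Gamma \leq CN^2h^6\sum_{j \geq 1} j^2\int_{\Sphere^2} |E_j[\alpha]|^2\,|J_{jM}|^2\,dk.
\]
We split the right hand side into three parts.

On $\Omega_2$ we use $|E_j[\alpha]| \leq 1$ and Lemma \ref{Far}. This part is at most
\[
CN^2h^6\sum_{j \geq 1} j^{-2}h^{-8} \leq CN^2h^{-2}.
\]
On $\Omega_1$, for the $j$ which are not divisible by $N$, we use Lemma \ref{Decay} with $m = 9$ together with Lemma \ref{Near}. This part is at most
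\[
CN^2h^6\sum_{j \geq 1} j^{2-18+14}\,N^{40}h^{-7} \leq CN^{42}h^{-1} = CN^{-1}.
\]
On $\Omega_1$, for the multiples $j$ of $N$, we use $|J_{jM}| \leq 1$ and Lemma \ref{Decay} with $m = 132$. This part is at most
\[
CN^2h^6\sum_{j \geq N} j^{-262} \leq CN^{260}N^{-261} = CN^{-1}.
\]
Thus $\Gamma \leq C/N$. The other assertions of the proposition were proved above.

To deduce Theorem \ref{Main1}, let $\mcC$ and $\epsilon$ be given. By Lemma \ref{Pairs}, there are an admissible pair $(\alpha,\beta)$ and a number $D > 0$ such that $\frac{D}{2}\beta$ is within Hausdorff distance $\epsilon/2$ of $\mcC$. Apply Proposition \ref{Embedded} to this pair and dilate the resulting cylinder by the factor $D$. This does not change $\Gamma$, so for large $N$ we obtain the required surface $\mcS$.

\begin{remark}
The lower bound also fails for unknotted loops. Take the first pair in Lemma \ref{Pairs}, for which $\beta$ is unknotted, and choose the frame $e_1, e_2$ with self-linking number zero. By Lemma \ref{Chords}, replacing $a$ by $\sigma a$, $0 \leq \sigma \leq 1$, gives an isotopy from any time slice to $\frac{1}{2}b$. Replacing $z_0$ by $\sigma z_0$ then deforms $b$, through closed braids, to an $(N,1)$ torus knot, which is trivial.
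\end{remark}

\appendix
\section{Admissible pairs}

We construct here the curves used above. They come from a closed curve without parallel tangent lines, known as a skew loop. Such curves were first found by Segre. Placing one on an asymmetric convex cylinder is an idea of Ghomi and Solomon \cite{GS}.

\begin{lemma}\label{Pairs}
There is a real analytic admissible pair in which $\beta$ is unknotted. Moreover, every smooth closed curve in $\RR^3$ is a Hausdorff limit of dilates of curves $\beta$ which belong to admissible pairs.
\end{lemma}

\bproof Let $q(s) = \frac{1}{4} + \cos 3s$, and define a curve $\chi$ by
\[
\chi'(s) = (2 - \cos 3s)\,\big(\cos s,\ \sin s,\ q(s)\big).
\]
All three components have mean zero, so $\chi$ is a closed real analytic curve. Its horizontal projection has positive curvature and total turning $2\pi$, and so is a simple convex curve. Hence $\chi$ is embedded and unknotted, and its curvature does not vanish.

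If $\chi'(s)$ were a negative multiple of $\chi'(s')$, we would have $s' = s + \pi$ modulo $2\pi$ and $q(s) + q(s+\pi) = 0$. But this sum equals $\frac{1}{2}$. Thus $\chi$ and $-\chi$ have disjoint tangent images. After scaling to length $2\pi$ and parametrizing by arclength, $(-\chi,\chi)$ is an admissible pair.

Now let $f: \RR/2\pi\ZZ \rightarrow \RR^3$ be smooth and let $\eta > 0$. For a positive integer $K$, put $f_K(s) = f(s) + \eta\,\chi(Ks)$. This curve is within $C\eta$ of $f$. As $K \rightarrow \infty$,
\[
\frac{f_K'(s)}{\eta K} = \chi'(Ks) + O(K^{-1}), \qquad \frac{f_K''(s)}{\eta K^2} = \chi''(Ks) + O(K^{-2}).
\]
For large $K$, the curve $f_K$ is therefore immersed with nowhere vanishing curvature, and its tangent image is disjoint from that of $-\chi$. These properties are open in the $C^2$ topology, and an arbitrarily small perturbation makes $f_K$ embedded. After both curves are scaled to length $2\pi$ and parametrized by arclength, $(-\chi,f_K)$ is admissible.
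\eproof

\begin{remark}
The rounded quadrilateral $P_1P_2P_3P_4$ in the appendix of \cite{NT} cannot be used in place of $\chi$. Its tangent passes through the direction of $P_3 - P_1$ at the corner $P_2$, and through the opposite direction at the corner $P_4$. The existence of regular cylinders asserted there is unaffected, as the curve $\chi$ shows.
\end{remark}

\end{document}
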